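# Burch modules with one vanishing self-extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celikbas, Iima, Sadeghi and Takahashi proved that a local ring $R$ is regular if a weakly $\mathfrak m$-full ideal $I$ with $\operatorname{depth}R/I=0$ has two consecutive vanishing modules $\operatorname{Ext}^n_R(I,I)$. We study vanishing in a single degree $n\ge2$, for an arbitrary Burch module. Under a condition on the punctured spectrum, automatic for isolated singularities and for $\mathfrak m$-primary ideals, either $R$ is regular, or $n$ is odd and $R$ is a hypersurface of odd dimension. The exception occurs in every odd dimension. For $n=2$ no condition is needed.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative Noetherian local ring and modules are finitely generated. We call $R$ *singular* if it is not regular, and a *hypersurface* if its completion is a regular local ring modulo a principal ideal.

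A module $M$ is *Burch* if it is a submodule of a module $Y$ with $\mathfrak m(M:_Y\mathfrak m)\neq\mathfrak mM$ [DK]. The case $Y=R$ gives the *Burch ideals* of [DKT]. Every nonzero module of the form $\mathfrak mN$ is Burch. So is every ideal $I$ with $\operatorname{depth}R/I=0$ that is *weakly $\mathfrak m$-full*, meaning $\mathfrak mI:\mathfrak m=I$.

### Known results

The best previous results I know of are the following.

1. **Two consecutive degrees.** If $M$ is Burch and $\operatorname{Ext}^{n-1}_R(M,M)=\operatorname{Ext}^n_R(M,M)=0$ for some $n\ge2$, then $R$ is regular. For weakly $\mathfrak m$-full ideals this is the main theorem of [CIST]. The general case follows from work of Dey and Kobayashi [DK]; see Ghosh and Saha [GS, Theorem 5.1(2)].

2. **One degree, special ideals.** Let $\operatorname{depth}R>0$. Let $I$ be $\mathfrak m$-primary, with $I\subseteq\mathfrak m\mathfrak a$ and $I:\mathfrak a=\mathfrak mI:\mathfrak m\mathfrak a$ for some ideal $\mathfrak a$. Celikbas and Kobayashi [CK, Corollary 2.12] showed that one vanishing $\operatorname{Ext}^n_R(I,I)$ forces $R$ to be regular. Not every $\mathfrak m$-primary Burch ideal has this form [CDKMS, §2].

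3. **Degree one.** If $M$ is Burch, torsion-free and has a rank, then $\operatorname{Ext}^1_R(M,M)=0$ forces $R$ to be regular [CDKMS, Theorem 1.2].

For general modules, vanishing in low degrees does not force freeness. There are nonprincipal ideals with $\operatorname{Ext}^1_R(I,I)=0$ in one-dimensional Gorenstein domains [CGI, Ph], and nonfree modules over Artinian Gorenstein rings with no self-extensions in degrees one and two [BM].

### New results

Consider the following condition on $M$.

> $(\mathrm H_n)$ For every prime $\mathfrak p\ne\mathfrak m$, either $\operatorname{pd}_{R_\mathfrak p}M_\mathfrak p<\infty$ or $\operatorname{Ext}^{n-1}_R(M,M)_\mathfrak p=0$.

It holds for every module over an isolated singularity and for every $\mathfrak m$-primary ideal. It also holds whenever $\operatorname{Ext}^{n-1}_R(M,M)$ has finite length.

**Theorem A.** *Let $n\ge2$ and let $M$ be a Burch module satisfying $(\mathrm H_n)$. If $\operatorname{Ext}^n_R(M,M)=0$, then either $R$ is regular, or $n$ is odd and $R$ is a hypersurface of odd dimension.*

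Together with the elementary Lemma 2.2, this contains result 1.

**Corollary B.** *Let $I$ be an $\mathfrak m$-primary Burch ideal of a singular ring $R$. If $R$ is a hypersurface, assume that it contains a field. Then $\operatorname{Ext}^n_R(I,I)\ne0$ for all $n\ge2$.*

In three further cases no condition on the punctured spectrum is needed.

**Theorem C.**

1. *If $M$ is Burch and $\operatorname{Ext}^2_R(M,M)=0$, then $R$ is regular of dimension at most two.*
2. *Let $M\subseteq Y$ have Burch index at least two (compare [DE]), that is, $\dim_k\mathfrak m/(\mathfrak mM:_R(M:_Y\mathfrak m))\ge2$. If $\operatorname{Ext}^n_R(M,M)=0$ for some $n\ge1$, then $R$ is regular.*
3. *Let $I$ be an integrally closed ideal containing a nonzerodivisor, with $\operatorname{depth}R/I=0$. If $\operatorname{Ext}^n_R(I,I)=0$ for some $n\ge1$, then $R$ is regular.*

The exception in Theorem A cannot be removed, even for the ideals of [CIST].

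**Theorem D.** *For every odd $d\ge1$ there are a singular hypersurface $R$ of dimension $d$ and a weakly $\mathfrak m$-full ideal $I$ with $\operatorname{depth}R/I=0$, locally of finite projective dimension on the punctured spectrum, such that $\operatorname{Ext}^n_R(I,I)=0$ for all odd $n\ge d$.*

I do not know whether $(\mathrm H_n)$ can be dropped from Theorem A in general.

Result 2 rests on Tor-rigidity of the ideal, whereas our proof of Theorem A uses the Yoneda algebra of $k$. Vanishing in degree $n$ lets us lift every class in $\operatorname{Ext}^{n-1}_R(k,k)$ to a self-extension of $M$. A trace on the singularity category of a hypersurface then gives the parity restrictions (§3). A Herbrand-type count over a Koszul complex on two relations bounds the number of relations of $R$ (§4).

## 2. Preliminaries

We write Yoneda products as compositions in the derived category and suppress shifts. The hypotheses of Theorem A, Corollary B and Theorem C(1),(2) pass to the completion, and their conclusions descend. In proving them we therefore assume
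$$R=Q/J,\qquad (Q,\mathfrak n,k)\text{ complete regular of dimension }e,\qquad J\subseteq\mathfrak n^2 .$$
Put $E=\operatorname{Ext}_R(k,k)$.

### Burch data

Let $M\subseteq Y$ be Burch. Choose $y\in M:_Y\mathfrak m$ and $x\in\mathfrak m$ with $xy\notin\mathfrak mM$, and choose $\pi:M\to k$ with $\pi(xy)=1$. With $X=M+Ry$ we get an exact sequence
$$0\to M\to X\xrightarrow{q}k\to0,\qquad q(y)=1 .$$
Let $\eta\in\operatorname{Ext}^1_R(k,M)$ be its class, and let $\mu:X\to M$ be multiplication by $x$. Then $\pi\mu=q$.

The class $\xi=\pi\eta\in E^1$ is represented by the length-two module $X/\ker\pi$, on which $x$ acts nontrivially. Hence $\xi\ne0$ and $x\notin\mathfrak m^2$. The use of $E$ to study such modules goes back to Avramov [Av1].

**Lemma 2.1.** *Suppose $\operatorname{Ext}^n_R(M,M)=0$ and put $s=n-1$. For each $\alpha\in E^s$ there are $\varphi_\alpha\in\operatorname{Ext}^s_R(M,X)$ and $\theta_\alpha\in\operatorname{Ext}^s_R(M,M)$ with $\alpha\pi=q\varphi_\alpha=\pi\theta_\alpha$. Consequently, for $\alpha_1,\dots,\alpha_N\in E^s$,*
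$$\alpha_1\cdots\alpha_N\,\pi=\pi\,\theta_{\alpha_1}\cdots\theta_{\alpha_N}=q\,\varphi_{\alpha_1}\theta_{\alpha_2}\cdots\theta_{\alpha_N}.\tag{2.1}$$

*Proof.* The class $\eta\alpha\pi$ lies in $\operatorname{Ext}^n_R(M,M)=0$, so $\alpha\pi=q\varphi_\alpha$ for some $\varphi_\alpha$. Put $\theta_\alpha=\mu\varphi_\alpha$. Formula (2.1) follows by induction. ∎

### Koszul complexes

Let $f_1,\dots,f_c\in\mathfrak n^2$ be arbitrary, and let $C$ be their Koszul complex, a DG $Q$-algebra. Put $E_C=\operatorname{Ext}_C(k,k)$. We use three standard facts. For the first two see [AB, §§2–3] and [Po].

**(K1)** If $A,B$ are DG $C$-modules with finitely generated total homology, then $\operatorname{Ext}_C(A,B)$ is a finitely generated graded module over $Q[\chi]=Q[\chi_1,\dots,\chi_c]$, where $\deg\chi_j=2$. Composition is $Q[\chi]$-bilinear. Base change to the Koszul complex on a longer list is $Q[\chi]$-linear on Ext. (The standard resolution of the diagonal bimodule is a tensor product with one factor for each $f_j$, and $\chi_j$ acts on the $j$th factor.)

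**(K2)** The algebra $E_C$ is free over $k[\chi]$. Restriction identifies $E_C/(\chi)$ with $\operatorname{Ext}_Q(k,k)$, the exterior algebra on $e$ generators of degree one.

**(K3)** If $f_1,\dots,f_c$ are part of a minimal generating set of $J$, then restriction along $C\to R$ is a surjective algebra map $E\to E_C$, bijective in degree one.

To see (K3), resolve $k$ minimally over $C$ by Tate's construction, adjoining $e$ exterior variables of degree one and $c$ divided power variables of degree two. After base change to $R$, the latter kill part of a basis of the first Koszul homology $J/\mathfrak nJ$ of $R$. The resulting algebra therefore extends to the acyclic closure of $k$ over $R$, which is a minimal resolution [Av2, Theorem 6.3.5]. So $\operatorname{Tor}^C(k,k)\to\operatorname{Tor}^R(k,k)$ is injective, and bijective in degree one. Dualizing gives (K3).

When $c=1$ and $f_1\neq0$, we may replace $C$ by the ring $Q/(f_1)$.

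**Lemma 2.2.** *If $R$ is a singular hypersurface and $M$ is Burch, then $\operatorname{Ext}_R^{2j}(M,M)\ne0$ for all $j\ge0$.*

*Proof.* By (K1) and (K2), $\pi(\chi^j1_M)\eta=\chi^j\xi\ne0$. ∎

## 3. Parity

In §§3–4 we assume that $R$ is singular, $n\ge2$, $M$ is Burch and satisfies $(\mathrm H_n)$, and $\operatorname{Ext}^n_R(M,M)=0$. Put $s=n-1\geq1$ and $d=\dim R$. Since $J\ne0$, we have $d\le e-1$.

**Lemma 3.1.** *Let $N\ge\max(d,1)$, $\varphi\in\operatorname{Ext}^s_R(M,X)$ and $\theta_2,\dots,\theta_N\in\operatorname{Ext}^s_R(M,M)$. Then $\varphi\theta_2\cdots\theta_N$ factors through a bounded complex with finite length homology.*

*Proof.* Put $Z_0=\operatorname{Spec}R$. For $1\le j\le N$ we construct a nonempty closed set $Z_j$ with $\dim Z_j\le\max(d-j,0)$, together with a lift
$$g_j:M\to\mathbf R\Gamma_{Z_j}X[js]$$
of $\varphi\theta_2\cdots\theta_j$.

Write $Z=Z_{j-1}$. Let $g:M\to\mathbf R\Gamma_ZX[js]$ be $\varphi$ if $j=1$, and $g_{j-1}\theta_j$ otherwise. If $\dim Z\le\max(d-j,0)$, take $Z_j=Z$ and $g_j=g$.

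Otherwise $\dim Z=d-j+1>0$. Let $\mathfrak p$ be one of the finitely many primes in $Z$ with $\dim R/\mathfrak p=d-j+1$. Then $\mathfrak p\ne\mathfrak m$, so $X_\mathfrak p=M_\mathfrak p$. Also $\mathfrak p$ is minimal in $Z$, and $\operatorname{ht}\mathfrak p\le j-1$. We claim that $g_\mathfrak p=0$.

If $\operatorname{Ext}^s_R(M,M)_\mathfrak p=0$, then the factor $\theta_j$ (or $\varphi$, when $j=1$) vanishes at $\mathfrak p$. Otherwise $M_\mathfrak p$ has finite projective dimension, by $(\mathrm H_n)$. Then $\operatorname{Ext}^b_{R_\mathfrak p}(M_\mathfrak p,M_\mathfrak p)$ is supported at primes of height at least $b$, so its dimension is at most $\operatorname{ht}\mathfrak p-b$. Hence
$$H^a_{\mathfrak pR_\mathfrak p}\big(\operatorname{Ext}^b_{R_\mathfrak p}(M_\mathfrak p,M_\mathfrak p)\big)=0\qquad\text{for }a+b>\operatorname{ht}\mathfrak p .$$
Since $js>\operatorname{ht}\mathfrak p$, the group $H^{js}\big(\mathbf R\Gamma_{\mathfrak pR_\mathfrak p}\mathbf R\operatorname{Hom}(M_\mathfrak p,M_\mathfrak p)\big)$ is zero. It contains $g_\mathfrak p$, which proves the claim.

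By prime avoidance, some $a\in\mathfrak m$ outside all these primes kills $g$. Thus $g$ vanishes after inverting $a$, and it lifts to $\mathbf R\Gamma_{Z\cap V(a)}X[js]$. Take $Z_j=Z\cap V(a)$.

At the end $Z_N=\{\mathfrak m\}$. The complex $\mathbf R\Gamma_\mathfrak mX$ is the filtered colimit of the Koszul cochain complexes of $X$ on powers of generators of $\mathfrak m$. These complexes are uniformly bounded and have finite length homology. Since $M$ is finitely generated, $g_N$ factors through one of them. ∎

**Proposition 3.2.** *The integer $n$ is odd and $e$ is even.*

*Proof.* Choose $f\in J\setminus\mathfrak nJ$ and put $S=Q/(f)$. The operator $\chi$ is invertible in the singularity category $\mathsf D_{\rm sg}(S)$, and the graded endomorphism algebra of $k$ there is $\widehat E=E_S[\chi^{-1}]$. By (K2) and (K3), $\xi\ne0$ in $\widehat E$.

We use Auslander's duality ([Y, Lemma 3.10]; see also [Bw]). For objects $A,B$ of $\mathsf D_{\rm sg}(S)$ that are perfect on the punctured spectrum, it gives an isomorphism
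$$\operatorname{Hom}(A,B)\cong\operatorname{Hom}(B,A[e-2])^\vee,$$
natural in both variables, where $\vee$ is Matlis duality. Let $\operatorname{tr}_A$ be the functional corresponding to $1_A$. By naturality, the duality pairing is
$$(a,b)\longmapsto\operatorname{tr}_A(ba)=\operatorname{tr}_B(ab).\tag{3.1}$$
In particular, every nonzero graded left ideal of $\widehat E$ contains an element of degree $e-2$ with nonzero trace.

Let $W\subseteq\widehat E$ be the $k[\chi^{\pm1}]$-span of all products of at least $\max(e-1,1)$ elements of $E_S^s$. We claim that
$$\operatorname{tr}_k\text{ vanishes on }(W\xi)^{e-2}.\tag{3.2}$$

By (K3), each such product is the image of some $\alpha=\alpha_1\cdots\alpha_N$ with $\alpha_i\in E^s$. By (2.1) and Lemma 3.1, $\alpha\pi=q\lambda g$ for some $\lambda:L\to X$ and $g:M\to L[Ns]$, where $L$ is bounded with finite length homology. Complete $q\lambda$ to a triangle
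$$L'\to L\xrightarrow{q\lambda}k\xrightarrow{\eta'}L'[1].$$
Comparison with the triangle $M\to X\to k\to M[1]$ gives $u:L'\to M$ with $u\eta'=\eta$. Put $\pi'=\pi u$. Then
$$\pi'\eta'=\xi,\qquad \eta'\alpha\pi'=\eta'q\lambda gu=0 .$$
Restrict to $S$. Since $L'$ has finite length homology, (3.1) applies to it. Whenever $\chi^r\alpha\xi$ has degree $e-2$, we get
$$\operatorname{tr}_k(\chi^r\alpha\xi)=\operatorname{tr}_k(\chi^r\alpha\pi'\eta')=\pm\operatorname{tr}_{L'[1]}(\chi^r\eta'\alpha\pi')=0 .$$
This proves (3.2).

*Suppose $n$ is even.* By Lemma 2.2, $R$ is not a hypersurface, so $e\ge2$. Since $\chi^{(s-1)/2}E^1_S\subseteq E_S^s$, the space $W$ contains every product of at least $e-1$ elements of $E^1_S$. By (K2), $\zeta^2\in k\chi$ for all $\zeta\in E_S^1$. There are two cases.

* If some $\zeta^2$ is nonzero, we can lengthen any product by powers of $\zeta^2$. So $W=\widehat E$, and $W\xi$ is a nonzero left ideal.
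* If all $\zeta^2$ vanish, then $\widehat E$ is an exterior algebra over $k[\chi^{\pm1}]$. Choose a basis $\zeta_1,\dots,\zeta_{e-1},\xi$ of $E_S^1$. Then $W\xi$ contains the nonzero ideal $k[\chi^{\pm1}]\zeta_1\cdots\zeta_{e-1}\xi$.

Both cases contradict (3.2). So $n$ is odd.

*Suppose $e$ is odd.* Now $s\ge2$ is even, and $E_S^s$ contains $\chi^{s/2}$ and all $\chi^{s/2-1}\zeta\zeta'$ with $\zeta,\zeta'\in E^1_S$. Hence $W$ contains the even part of $\widehat E$. Since $e-3$ is even, (3.2) shows that the trace vanishes on $\widehat E^{e-3}\xi=(\widehat E\xi)^{e-2}$. This is again a contradiction. ∎

## 4. The number of relations

**Proposition 4.1.** *The ideal $J$ is principal.*

*Proof.* By Proposition 3.2, $s\geq2$ is even and $e\ge2$. Suppose that $f_1,f_2$ are part of a minimal generating set of $J$. Lift $x$ to $Q$. Let $C$ be the Koszul complex over $Q$ on $f_1,f_2$, and let $C'=C\langle w\mid\partial w=x\rangle$ be the one on $f_1,f_2,x$. Put
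$$M'=C'\otimes_CM=M\oplus wM,\qquad A=\operatorname{Ext}_C(M,M),\qquad H=\operatorname{Ext}_{C'}(M',M').$$
Base change is a homomorphism $\rho:A\to H$ of algebras over $Q[\chi]=Q[\chi_1,\chi_2]$.

In $\mathsf D(C)$ there is a triangle $M\xrightarrow{x}M\xrightarrow{\iota}M'\xrightarrow{\sigma}M[1]$. By adjunction, $h\mapsto h\iota$ identifies $H$ with $\operatorname{Ext}_C(M,M')$. So we have an exact sequence
$$0\to A/xA\xrightarrow{\rho}H\xrightarrow{\delta}(0:_Ax)\to0,\qquad\delta(h)=\sigma h\iota.\tag{4.1}$$
The map $\delta$ raises degrees by one. Naturality of $\iota$ and $\sigma$ gives
$$\delta\big(\rho(\theta)h\rho(\theta')\big)=\pm\,\theta\,\delta(h)\,\theta'.\tag{4.2}$$
By (K1) and (4.1), both $A$ and $H$ are finitely generated over $Q[\chi]$.

**Step 1: $k$ is a summand of $M'$ in $\mathsf D(C')$.** This is a derived version of [DK, Lemma 3.6].

Let $U$ be the complex $M\hookrightarrow X$ in homological degrees $1$ and $0$. It is a DG $C'$-module, with $C$ acting through $R$ and $w$ acting as $\mu:X\to M$. The map $q:U\to k$ is a quasi-isomorphism.

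Define $\psi:U\to M'$ by $\mu$ in degree $0$ and by $v\mapsto wv$ in degree $1$. Define $p:M'\to k$ by $\pi$ in degree $0$. Both are DG $C'$-linear, and $p\psi=q$. Thus $i=\psi q^{-1}:k\to M'$ satisfies
$$pi=1,\qquad p\iota=\pi,\qquad\sigma i=\pm\eta .$$

Put $\varepsilon=ip$ and $G=\varepsilon H\varepsilon\cong\operatorname{Ext}_{C'}(k,k)$. The algebra $C'$ is quasi-isomorphic to the Koszul complex on $f_1,f_2$ over the regular ring $Q/(x)$. By (K2), $G$ has Hilbert series $(1+t)^{e-1}/(1-t^2)^2$. Multiplying by $1-t$ gives $(1+t)^{e-2}/(1-t^2)$, so
$$\dim_kG^m>\dim_kG^{m-1}\qquad\text{for all even }m\ge0.\tag{4.3}$$
Since $G$ is finitely generated over $k[\chi]$, for each fixed $a$ we also have
$$G^m=\chi_1^aG^{m-2a}+\chi_2^aG^{m-2a}\qquad\text{for }m\gg0.\tag{4.4}$$

**Step 2: lifting to torsion classes.** Let $T\subseteq A$ be the ideal of elements killed by a power of $x$. We show that
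$$G^m\subseteq\rho(T)\qquad\text{for even }m\gg0.\tag{4.5}$$

By (2.1), $\eta\alpha_1\cdots\alpha_N\pi=0$ for all $\alpha_1,\dots,\alpha_N\in E^s$. By (K2), the even part of $E_C$ is generated in degree two. So (K3) shows that these products span $E_C^{Ns}$ after restriction. Taking $Ns\ge e$ and using $Q[\chi]$-linearity, we get $\eta E_C^m\pi=0$ for all even $m\gg0$.

An element of $G^m$ has the form $i\beta p$, and $\delta(i\beta p)=\pm\eta\bar\beta\pi$, where $\bar\beta\in E_C^m$ is the restriction of $\beta$. So (4.1) gives $G^m\subseteq\rho(A)$ for even $m\gg0$.

For $j=1,2$, choose $\alpha_j\in E^s$ restricting to $\chi_j^{s/2}$. Fix $N>d$ and put $b=Ns/2$. By $(\mathrm H_n)$, the class $\theta_{\alpha_j}^N$ vanishes at every prime $\mathfrak p\ne\mathfrak m$. Its restriction $\tau_j\in A$ therefore lies in $T$.

By (2.1), $\pi\tau_j=\chi_j^b\pi$. Adjunction gives $p\rho(\tau_j)=\chi_j^bp$. So if $h\in G$ and $h=\rho(\theta)$, then
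$$\chi_j^bh=h\rho(\tau_j)=\rho(\theta\tau_j)\in\rho(T).$$
Together with (4.4), this proves (4.5).

**Step 3: an eventually exact functor.** Put $\bar A=A/xA=\rho(A)$. Fix $a$ such that $\varepsilon_j=\chi_j^a\varepsilon$ lies in $\bar A$ for $j=1,2$. Consider graded $\bar A$-bimodules $W$ on which $Q[\chi]$ acts centrally and which are finitely generated over $Q[\chi]$. Set
$$W^\sharp=\varepsilon_1W\varepsilon_1+\varepsilon_2W\varepsilon_2 .$$
Since $\mathfrak n\varepsilon=0$, this is a finitely generated graded $k[\chi]$-module.

After inverting $\chi_j$, the idempotent $\varepsilon$ belongs to $\bar A_{\chi_j}$, and $(W^\sharp)_{\chi_j}=\varepsilon W_{\chi_j}\varepsilon$. This is an exact functor of $W$. Applying $\sharp$ to a short exact sequence therefore gives a complex whose homology is finitely generated and killed by powers of $\chi_1$ and $\chi_2$. Such homology vanishes in large degrees. Hence $\dim_k(W^\sharp)^m$ is additive on any given short exact sequence for $m\gg0$.

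**Step 4: the count.** Put $T_r=(0:_Ax^r)$, so that $T=T_r$ for $r\gg0$. The bimodule $T/xT$ has a finite filtration by the images of the $T_r$. The bimodule $T_1$ has a finite filtration by the $x^rT_{r+1}$. The two filtrations have the same factors:
$$\frac{T_{r+1}+xT}{T_r+xT}\;\cong\;\frac{T_{r+1}}{T_r+xT_{r+2}}\;\cong\;\frac{x^rT_{r+1}}{x^{r+1}T_{r+2}},$$
the second isomorphism being multiplication by $x^r$. By Step 3,
$$\dim_k\big((T/xT)^\sharp\big)^m=\dim_k(T_1^\sharp)^m\qquad\text{for }m\gg0 .$$

Since $T\cap xA=xT$, we have $T/xT\cong\rho(T)$. By (4.4) and (4.5), the left side is $\dim_kG^m$ for even $m\gg0$. By (4.1) and (4.2), $T_1^\sharp\subseteq\delta(G)$, so the right side is at most $\dim_kG^{m-1}$. This contradicts (4.3). ∎

**Proof of Theorem A.** If $R$ is singular, Propositions 3.2 and 4.1 show that $n$ is odd and that $R$ is a hypersurface of odd dimension $e-1$. ∎

## 5. Proofs of Corollary B and Theorem C

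**Proof of Corollary B.** Suppose $\operatorname{Ext}^n_R(I,I)=0$. The ideal $I$ is free on the punctured spectrum. So by Theorem A we may assume that $R$ is a complete hypersurface containing a field. Over such a ring, modules of finite length are Tor-rigid [HW, Theorem 2.4]. We finish as in [CK, Corollary 2.12].

Let $B$ be the Auslander transpose of $\Omega^nI$. The module $\operatorname{Tor}_2^R(B,R/I)=\operatorname{Tor}_1^R(B,I)$ is a quotient of $\operatorname{Ext}^n_R(I,I)$ by [ABr, 2.8], so it vanishes. By rigidity, $\operatorname{Tor}^R_j(B,R/I)=0$ for all $j\ge2$.

Burch's theorem [Bu, Theorem 5(ii)] says that two consecutive such vanishings force $\operatorname{pd}B<\infty$. Since $\operatorname{depth}R/I=0$, it follows that $\operatorname{pd}B\le1$. Also $\operatorname{Ext}^1_R(B,R)=0$, because $\Omega^nI$ is torsionless. So $B$ is free and $\operatorname{pd}I<\infty$, contradicting Lemma 2.2. ∎

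**Lemma 5.1.** *If $R$ is complete and singular, $e\le2$, and $\operatorname{Ext}^n_R(M,M)=0$ for some $n\ge2$, then $(\mathrm H_n)$ holds.*

*Proof.* For $\mathfrak p\ne\mathfrak m$, the ring $R_\mathfrak p$ has the form $V/(t^a)$ with $(V,(t))$ a discrete valuation ring. Its nonfree indecomposable modules are the $V/(t^b)$ with $0<b<a$. These have nonzero self-extensions in every degree. So $M_\mathfrak p$ is free. ∎

**Proof of Theorem C.** (1) For $\alpha,\beta\in E^1$, formula (2.1) gives $\alpha\beta\xi=\pi\theta_\alpha\theta_\beta\eta$. This is zero, because $\theta_\alpha\theta_\beta\in\operatorname{Ext}^2_R(M,M)$. Restricting to the exterior algebra $\operatorname{Ext}_Q(k,k)$ shows that $e\le2$. By Lemma 5.1 and Theorem A, $R$ is regular.

(2) Under the identification $E^1=(\mathfrak m/\mathfrak m^2)^*$, the class $\xi$ attached to $(y,\pi)$ is, up to sign, $a\mapsto\pi(ay)$. The common kernel in $\mathfrak m$ of all these functionals is $\mathfrak mM:_R(M:_Y\mathfrak m)$. So there are two choices of Burch data for which $\xi=\pi\eta$ and $\xi'=\pi'\eta'$ are linearly independent. For all $\alpha\in E^{n-1}$,
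$$\xi'\alpha\xi=\pi'(\eta'\alpha\pi)\eta=0 .$$

Suppose $R$ is singular, and let $S=Q/(f)$ with $f\in J\setminus\mathfrak nJ$. By (K3), $\xi'E_S^{n-1}\xi=0$.

* If $n$ is odd, taking $\alpha=\chi^{(n-1)/2}$ contradicts (K2).
* If $n$ is even and $e\ge3$, choose $\zeta\in E_S^1$ independent of $\xi,\xi'$. Taking $\alpha=\chi^{(n-2)/2}\zeta$ contradicts (K2).
* If $n$ is even and $e\le2$, Lemma 5.1 and Theorem A give a contradiction.

(3) The argument is in the spirit of [Bu] and [CHKV]. Choose $y\in(I:\mathfrak m)\setminus I$. Since $I$ is integrally closed, the determinant trick shows that no faithful module $B$ satisfies $yB\subseteq IB$. Taking $B=\mathfrak m$ shows that $I$ is Burch.

Let $F$ be the minimal free resolution of $I$, and now put $B=\operatorname{im}(\partial_n^*)\subseteq\mathfrak mF_n^*$. We have $\operatorname{Hom}_R(F,I)=IF^*$. The submodule $yB\subseteq IF_n^*$ consists of cocycles. So $\operatorname{Ext}^n_R(I,I)=0$ gives
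$$yB\subseteq\partial_n^*(IF_{n-1}^*)=IB,$$
and $B$ is not faithful.

For $\mathfrak p\in\operatorname{Ass}R$ we have $I_\mathfrak p=R_\mathfrak p$, so the resolution splits at $\mathfrak p$. Thus $B_\mathfrak p$ is free, of a rank determined by the Betti numbers of $I$ and hence independent of $\mathfrak p$. This rank is zero, since $B$ is not faithful. As $B$ lies in a free module, $B=0$. So $\operatorname{pd}I<\infty$, and Theorem A in a large even degree shows that $R$ is regular. ∎

## 6. Proof of Theorem D

Take $k=\mathbb C$. For $d=1$, let $R=k[[x,z]]/(xz)$ and $I=(x^2)\cong R/(z)$. Then $\mathfrak mI:\mathfrak m=I$ and $x\in(I:\mathfrak m)\setminus I$. The free resolution of $R/(z)$ has alternating differentials $z$ and $x$, so $\operatorname{Ext}^n_R(I,I)=0$ for odd $n$. The singularity is isolated. This module is a familiar example; see [CDKMS, §2].

Now let $d\ge3$ be odd, and put $Q=k[[x,z_1,\dots,z_d]]$.

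**A matrix factorization.** Let $\Lambda$ be the exterior algebra of $Q^d$, graded by parity. Let $a_i$ and $b_i$ be the standard wedge and contraction operators, and put
$$u_i=b_i+xa_i,\qquad v_i=b_i-xa_i,\qquad\Gamma=v_1\cdots v_d .$$
The $2d$ operators $u_i,v_i$ anticommute pairwise, with $u_i^2=x$ and $v_i^2=-x$. Since $d$ is odd, $\Gamma$ is odd, anticommutes with each $u_i$, and commutes with each $v_i$. Also $\Gamma^2=\pm x^d$. Therefore
$$D=\sum_iz_iu_i+x^2\Gamma\qquad\text{satisfies}\qquad D^2=f:=x\sum_iz_i^2\pm x^{d+4}.$$
Put $R=Q/(f)$ and $X=\operatorname{coker}(D:\Lambda^{\rm odd}\to\Lambda^{\rm even})$. This is a maximal Cohen–Macaulay $R$-module.

**Its stable self-extensions.** These are the cohomology of the $\mathbb Z/2$-graded complex $(\operatorname{End}_Q\Lambda,[D,-])$. Let $P$ be the free $k[[x]]$-module spanned by the square-free monomials in the $v_i$. For $\gamma\in P$ we have $[D,\gamma]=0$ if $\gamma$ is even, and $[D,\gamma]=2x^2\Gamma\gamma$ if $\gamma$ is odd. So $P$ is a subcomplex with zero odd cohomology and nonzero even cohomology of finite length.

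Modulo $x$, the pair $(\Lambda,D)$ is the Koszul resolution of $k$ over $Q/(x)$. The monomials in the $b_i$ form a basis of $\operatorname{Ext}_{Q/(x)}(k,k)$. So $P\to\operatorname{End}_Q\Lambda$ is a quasi-isomorphism modulo $x$. Both complexes are $x$-torsion-free and $x$-adically complete, so the map is itself a quasi-isomorphism.

Thus $X$ has no stable self-extensions of odd degree. Its stable endomorphism ring is nonzero of finite length, so $X$ is nonfree and is locally free on the punctured spectrum.

**A submodule of colength one.** Taking the coefficient of $1\in\Lambda^0$ defines a surjection
$$\tilde q:X\to Q/(z_1,\dots,z_d,x^2).$$
Let $q:X\to k$ be the induced map, and put $M=\ker q$. We claim that $M\cong X$ in $\mathsf D_{\rm sg}(R)$.

By [EP, Theorem 2.7], $\mathsf D_{\rm sg}(R)$ is the absolute derived category of factorizations of $f$ on finitely generated $Q$-modules. An $R$-module is placed in even degree, and short exact sequences of factorizations give triangles. In this category the projection $\Lambda\to X$ is an isomorphism, since its kernel is contractible. So is $\Lambda/x\Lambda\to k$, whose kernel is a folded bounded exact complex of $R$-modules. The sequence
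$$0\to\Lambda\xrightarrow{x}\Lambda\to\Lambda/x\Lambda\to0$$
therefore gives a triangle $X\to X\xrightarrow{q}k\to X[1]$. This proves the claim.

**Passage to an ideal.** The punctured spectrum of $R$ is connected, since $\operatorname{depth}R\ge2$. So $X$ has a rank $r\ge1$. The module $\mathfrak m^2X$ is free of rank $r$ at all primes of height at most one. By the basic element theorem [EE], there is a free submodule $F\subseteq\mathfrak m^2X$ of rank $r-1$ whose inclusion splits at all these primes.

The quotient $X/F$ is free of rank one at primes of height at most one. It has depth at least $h-1$ at primes of height $h\ge2$. So it is torsion-free of rank one, and we identify it with a proper ideal $\mathfrak a$. Since $\operatorname{depth}\mathfrak a\ge d-1\ge2$, we have $\mathfrak a:\mathfrak m=\mathfrak a$.

The map $\tilde q$ kills $\mathfrak m^2X$, so it descends to $\mathfrak a$. Put
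$$I=M/F=\ker(q:\mathfrak a\to k).$$
Then $I:\mathfrak m=\mathfrak a\ne I$. For $y\in\mathfrak a\setminus I$ we have $\tilde q(xy)\ne0$, whereas $\tilde q(\mathfrak mI)=0$. Hence $\mathfrak mI:\mathfrak m=I$.

On the punctured spectrum $I$ agrees with $X/F$, so it has finite projective dimension there. Finally, $I\cong M\cong X$ in $\mathsf D_{\rm sg}(R)$. Ordinary and stable self-extensions of $I$ agree in degrees greater than $d-\operatorname{depth}I=d-1$ [Bw]. So $\operatorname{Ext}^n_R(I,I)=0$ for all odd $n\ge d$. ∎
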